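\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Decreasing Point Networks can be made Uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Collins--Roscoe conditions `decreasing (G)' and `decreasing (A)' are shown to be equivalent, answering a question of Stares. Hence closed images of Borges normal spaces are Borges normal. Both conditions hold exactly when the space is monotonically normal, and is semi-stratifiable modulo a sequence of closed scattered sets of finite height.
\end{abstract}

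\maketitle

\section*{Introduction}

Collins and Roscoe \cite{CR} introduced a family of conditions which abstract the behavior of balls in a metric space. Each point $a$ is given a decreasing sequence of sets $W(a,n)$. If $U$ is a neighborhood of $x$, then every $a$ close enough to $x$ must have an index $n$ with $x \in W(a,n) \subseteq U$. In \emph{decreasing (G)} the index may vary with $a$, while in \emph{decreasing (A)} a single index has to serve for all $a$ near $x$. Stares \cite{St1} showed that decreasing (A) is equivalent to \emph{Borges normality}, a strengthening of monotone normality which comes from Borges' work on stratifiable spaces \cite{Bor1}.

In \cite{St3} Stares considered whether every space with decreasing (G) has decreasing (A), and proved that this is so for homogeneous spaces. It is also so when all points are $G_\delta$, since by a theorem of Balogh \cite{Bal} the space is then stratifiable. The corresponding problem for mappings was left open in \cite{St3} as well: decreasing (G) is preserved by closed maps, but for decreasing (A) this was unknown. We know of no later solution to either problem.

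Here we prove that decreasing (G) implies decreasing (A) for all spaces (Theorem~\ref{main}), and deduce that Borges normality is preserved by closed maps (Theorem~\ref{closed}). The main observation is that the points at which the index stays below a given bound form a closed scattered set of finite height. This leads to a characterization which parallels the theorem of Heath, Lutzer and Zenor \cite{HLZ} that a space is stratifiable if and only if it is monotonically normal and semi-stratifiable. In the second section we use the characterization to obtain a decomposition theorem and a sum theorem, and to identify the scattered Borges normal spaces. Our arguments depend on the sequences being decreasing, and do not settle the point-countable base problem of \cite{CRR}.

\subsubsection*{Point Network Preliminaries}
A \emph{decreasing point network} for a space $X$ is a family of subsets $W(a,n)$ of $X$, for $a \in X$ and $n \in \omega$, such that $a \in W(a,n+1) \subseteq W(a,n)$ and:
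\begin{itemize}
\item[(G)] for each point $x$ and open $U \ni x$ there is an open $V(x,U) \ni x$ such that every $a \in V(x,U)$ has an $n$ with $x \in W(a,n) \subseteq U$.
\end{itemize}
The sets $W(a,n)$ need not be open, or even neighborhoods of $a$. Necessarily $V(x,U) \subseteq U$. The point network is \emph{uniform} if $V(x,U)$ and $n$ can be chosen so that $n$ depends only on $x$ and $U$. Thus `$X$ has decreasing (G)' means that $X$ has a decreasing point network, and `$X$ has decreasing (A)' means that it has a uniform one.

\subsubsection*{Topological Preliminaries}
Spaces are $T_1$ and maps are continuous. We write $A'$ for the set of accumulation points of $A$, and put $A^{(0)}=A$ and $A^{(j+1)}=(A^{(j)})'$. A closed set $F$ has \emph{finite height} if $F^{(h)}=\emptyset$ for some $h \in \omega$. As $(A \cup B)'=A' \cup B'$, a finite union of closed sets of finite height has finite height.

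A space is \emph{monotonically normal} if to each point $x$ and open $U \ni x$ one can assign an open set $H(x,U)$, with $x \in H(x,U) \subseteq U$, so that
\[ H(x,U) \cap H(y,T) \ne \emptyset \quad \text{implies} \quad y \in U \text{ or } x \in T. \]
This form of the definition is due to Borges \cite{Bor2}. The property passes to subspaces. A space is \emph{Borges normal} if one can assign open sets $B(x,U)$, with $x \in B(x,U) \subseteq U$, and numbers $n(x,U) \in \omega$, so that
\[ B(x,U) \cap B(y,T) \ne \emptyset \text{ and } n(x,U) \le n(y,T) \quad \text{imply} \quad y \in U. \]

\section*{Point Networks, Semi-Stratifications and Borges Normality}

\subsection*{Almost Semi-Stratifications}

Creede \cite{Cr} showed that a space is semi-stratifiable if and only if each point $y$ can be given open neighborhoods $g(y,n)$, for $n \in \omega$, such that $y_n$ converges to $x$ whenever $x \in g(y_n,n)$ for all $n$. We relax this by excusing a small closed set of points at each stage.

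\begin{defn}\label{ass}
An almost semi-stratification of a space $X$ consists of closed sets $F_0 \subseteq F_1 \subseteq \cdots$, each of finite height, and an open neighborhood $g(y,n)$ of $y$ for each $n \in \omega$ and $y \notin F_n$, such that:
\begin{itemize}
\item[$(\ast)$] for each point $x$ and open $U \ni x$ there is a $k(x,U) \in \omega$ such that if $n \ge k(x,U)$, $y \notin F_n$ and $x \in g(y,n)$, then $y \in U$.
\end{itemize}
It is slow if $F_0=\emptyset$ and $F_{n+1}' \subseteq F_n$ for every $n$. A space which has an almost semi-stratification is almost semi-stratifiable.
\end{defn}

Semi-stratifiability is the case in which every $F_n$ is empty.

\begin{lemma}\label{slow}
Every almost semi-stratifiable space has a slow almost semi-stratification.
\end{lemma}

\begin{proof}
Take any almost semi-stratification. By adding a new first stage, at which every point is given the whole space as its neighborhood, we may suppose $F_0=\emptyset$. For each $m$ choose $h_m \ge 1$ with $F_{m+1}^{(h_m)}=\emptyset$, and put
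\[ E_{m,j}=F_m \cup F_{m+1}^{(j)} \qquad (0 \le j \le h_m). \]
These sets are closed and have finite height. We have $E_{m,h_m}=F_m$ and $E_{m,0}=F_{m+1}$, and for $j<h_m$ we have $E_{m,j}' \subseteq E_{m,j+1} \subseteq E_{m,j}$.

Replace each term $F_m$ of the original sequence by the finite block
\[ E_{m,h_m}, \ E_{m,h_m-1}, \ \ldots, \ E_{m,1}. \]
The new sequence is increasing and starts with $\emptyset$, and the derived set of each later term lies in the term before it. A point $y$ outside a term of the $m$th block is outside $F_m$, so at that stage we can give it the neighborhood $g(y,m)$. Condition $(\ast)$ holds for $x$ and $U$ from the start of block $k(x,U)$ onwards.
\end{proof}

\subsection*{Point Networks give Almost Semi-Stratifications}

In this subsection $X$ is a space with a decreasing point network. Shifting the indices by one, we suppose that $W(a,0)=X$ for every $a$.

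Applying (G) with $a=x$ shows that each neighborhood of $x$ contains $W(x,n)$ for all large $n$. Since $X$ is $T_1$, it follows that $\bigcap_n W(a,n)=\{a\}$ for each $a$. So we can define
\[ \rho(a,x)=\max\{n : x \in W(a,n)\} \ \text{ for } x \ne a, \qquad \rho(a,a)=\infty. \]
Then $x \in W(a,n)$ if and only if $n \le \rho(a,x)$. The next lemma is the usual argument that chain point networks give monotone normality (see \cite{CRRR}).

\begin{lemma}\label{compare}
If $a \in V(x,U)$ and $\rho(a,y) \ge \rho(a,x)$, then $y \in U$. Consequently $X$ is monotonically normal.
\end{lemma}

\begin{proof}
Choose $n$ with $x \in W(a,n) \subseteq U$. Then $n \le \rho(a,x) \le \rho(a,y)$, and so $y \in W(a,n) \subseteq U$.

Now suppose $a \in V(x,U) \cap V(y,T)$. One of $\rho(a,x)$ and $\rho(a,y)$ is at least as large as the other, so either $y \in U$ or $x \in T$. Hence $H=V$ witnesses monotone normality.
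\end{proof}

\begin{prop}\label{pn_ass}
The space $X$ is almost semi-stratifiable.
\end{prop}

\begin{proof}
For $y \in X$ and $n \in \omega$ define
\[ g(y,n)=\Int \{a : y \in W(a,n)\}, \qquad F_n=\{y : y \notin g(y,n)\}. \]
If $y \notin F_n$ then $g(y,n)$ is an open neighborhood of $y$. Unwinding the definition,
\begin{equation}\label{Fn}
y \in F_n \iff \text{every neighborhood of $y$ contains an $a$ with } \rho(a,y)<n.
\end{equation}
In particular $F_0=\emptyset$ and $F_n \subseteq F_{n+1}$.

We claim that $F_{n+1}' \subseteq F_n$. Let $x$ be an accumulation point of $F_{n+1}$, and let $O$ be any open neighborhood of $x$. Choose $y \in O \cap F_{n+1}$ different from $x$. By \eqref{Fn}, the neighborhood $O \cap V(y,X \setminus \{x\})$ of $y$ contains a point $a$ with $\rho(a,y) \le n$. If we had $\rho(a,x) \ge \rho(a,y)$, then Lemma~\ref{compare} would put $x$ in $X \setminus \{x\}$. Therefore
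\[ \rho(a,x) < \rho(a,y) \le n. \]
As $a \in O$, and $O$ was arbitrary, \eqref{Fn} gives $x \in F_n$. This proves the claim. It follows that each $F_n$ is closed, and that $F_n^{(n)}=\emptyset$.

To verify $(\ast)$, take $x$ in an open set $U$, and choose $k=k(x,U)$ with $W(x,k) \subseteq U$. If $n \ge k$ and $x \in g(y,n)$, then $y \in W(x,n) \subseteq W(x,k) \subseteq U$.
\end{proof}

\subsection*{With Monotone Normality, Almost Semi-Stratifications give Borges Normality}

There are two kinds of point. A point lying in some $F_n$ receives one fixed number, whatever the neighborhood. For every other point the number is supplied by $(\ast)$. Slowness lets us use the two rules on a common scale.

\begin{theorem}\label{ass_bn}
Every monotonically normal, almost semi-stratifiable space is Borges normal.
\end{theorem}

\begin{proof}
Let $H$ witness that $X$ is monotonically normal. By Lemma~\ref{slow}, fix a slow almost semi-stratification, together with numbers $k(x,U)$ as in $(\ast)$. Put $F=\bigcup_n F_n$. For $x$ in an open set $U$ define
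\[ n(x,U)=\begin{cases}
\text{the $n$ such that } x \in F_{n+1} \setminus F_n & \text{if } x \in F,\\
k(x,U) & \text{if } x \notin F.
\end{cases} \]
Write $n=n(x,U)$. In both cases $x \notin F_n$. So $g(x,n)$ is defined, and by slowness $x$ is not an accumulation point of $F_{n+1}$. Hence
\[ G(x,U)=\bigl(U \cap g(x,n)\bigr) \setminus \cl{F_{n+1} \setminus \{x\}} \]
is an open neighborhood of $x$ contained in $U$. Set $B(x,U)=H(x,G(x,U))$.

Suppose $B(x,U)$ meets $B(y,T)$, and that $n=n(x,U)$ and $m=n(y,T)$ satisfy $n \le m$. We must show $y \in U$, and may assume $y \ne x$. By the choice of $H$, either $y \in G(x,U)$ or $x \in G(y,T)$. In the first case $y \in U$, so assume the second. Then
\[ x \in g(y,m) \quad \text{and} \quad x \notin F_{m+1}. \]
If $x$ were in $F$ we would have $x \in F_{n+1} \subseteq F_{m+1}$. So $x \notin F$, and $n=k(x,U)$. Now $m \ge k(x,U)$, $y \notin F_m$ and $x \in g(y,m)$. By $(\ast)$, $y \in U$.
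\end{proof}

\subsection*{Borges Normality gives Uniform Point Networks}

The remaining step is due to Stares \cite{St1}. We include the short proof.

\begin{lemma}\label{bn_A}
Every Borges normal space has a uniform decreasing point network.
\end{lemma}

\begin{proof}
Let $B$ and $n$ witness Borges normality. For $a \in X$ and $s \in \omega$ put
\[ W(a,s)=\{a\} \cup \{y : a \in B(y,T) \text{ for some open } T \ni y \text{ with } n(y,T) \ge s\}. \]
These sets contain $a$, and decrease with $s$. Given $x$ in an open set $U$, let $s=n(x,U)$ and $V(x,U)=B(x,U)$, and take any $a \in V(x,U)$. Then $x \in W(a,s)$ and $a \in U$. Any point $y \ne a$ of $W(a,s)$ has an open neighborhood $T$ with $a \in B(x,U) \cap B(y,T)$ and $n(x,U) \le n(y,T)$, so $y \in U$. Thus $x \in W(a,s) \subseteq U$, where $s$ does not depend on $a$.
\end{proof}

\subsection*{Characterizations, and Closed Images}

\begin{theorem}\label{main}
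For any space $X$ the following are equivalent:

(1) $X$ has decreasing (G),

(2) $X$ is monotonically normal and almost semi-stratifiable,

(3) $X$ is Borges normal, and

(4) $X$ has decreasing (A).
\end{theorem}

\begin{proof}
Lemma~\ref{compare} and Proposition~\ref{pn_ass} show that (1) implies (2). Theorem~\ref{ass_bn} is the implication from (2) to (3), and Lemma~\ref{bn_A} the implication from (3) to (4). That (4) implies (1) is immediate from the definitions.
\end{proof}

As noted in the introduction, the equivalence of (3) and (4) is from \cite{St1}.

A direct attempt to push a uniform point network through a closed map fails, because the indices needed at the points of a non-compact fiber may be unbounded. Theorem~\ref{main} removes the need for a bound.

\begin{theorem}\label{closed}
If $f:X \to Y$ is a closed surjection and $X$ is Borges normal (equivalently, has decreasing (A)), then the same is true of $Y$.
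\end{theorem}

\begin{proof}
By Theorem~\ref{main} it is enough to transfer a decreasing point network from $X$ to $Y$. The argument for this is known (see \cite{St3}, and \cite{FG} for general point networks), and runs as follows.

For each $b \in Y$ choose $a_b \in f^{-1}(b)$, and put $W_Y(b,n)=f(W(a_b,n))$. Let $y$ lie in an open subset $U$ of $Y$. Define
\[ O=\bigcup \{V(x,f^{-1}(U)) : x \in f^{-1}(y)\}, \qquad V_Y(y,U)=Y \setminus f(X \setminus O). \]
Since $f$ is closed and $O$ is an open set containing $f^{-1}(y)$, the set $V_Y(y,U)$ is an open neighborhood of $y$. If $b$ belongs to it then $a_b \in O$. So there are $x \in f^{-1}(y)$ and $n$ with $x \in W(a_b,n) \subseteq f^{-1}(U)$, and then $y \in W_Y(b,n) \subseteq U$.
\end{proof}

\section*{The Structure of Borges Normal Spaces}

Condition (2) of Theorem~\ref{main} splits Borges normality into two parts, which can be checked separately. We now use it to see how far a Borges normal space can be from stratifiable.

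\subsection*{A Decomposition}

\begin{theorem}\label{decomp}
Let $X$ have decreasing (G). Then $X=S \cup \bigcup_n F_n$, where each $F_n$ is closed and of finite height, the subspace $S$ is stratifiable, and each point of $S$ is a $G_\delta$ in $X$.
\end{theorem}

\begin{proof}
Take an almost semi-stratification of $X$, and let $S=X \setminus \bigcup_n F_n$. For $y \in S$ every $g(y,n)$ is defined. If $x \ne y$, then $(\ast)$ applied to $x$ and $X \setminus \{y\}$ shows that $x \notin g(y,n)$ for large $n$. Hence $\bigcap_n g(y,n)=\{y\}$.

By $(\ast)$ the sets $g(y,n) \cap S$ satisfy Creede's condition in $S$. So $S$ is semi-stratifiable. It is also monotonically normal, and is therefore stratifiable by \cite{HLZ}.
\end{proof}

The two parts may both be dense, even in a compact space. So the $G_\delta$ points cannot in general be separated from the others by passing to open subspaces.

\begin{exam}
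There is a compact Borges normal space in which the $G_\delta$ points, and also the remaining points, form a dense set.
\end{exam}

\begin{proof}
We use the standard path space of a tree. Let $X$ consist of all sequences in $\omega_1$ of length at most $\omega$, and write $|a|$ for the length of $a$. For finite $t$ let $[t]$ be the set of members of $X$ which extend $t$. Topologize $X$ by declaring every $[t]$ to be clopen. Sending a sequence to its set of finite initial segments identifies $X$ with a closed subspace of a Cantor cube, so $X$ is compact.

An infinite sequence $x$ has the sets $[x \res n]$ as a local base, so is a $G_\delta$ point. A finite sequence $t$ has a local base made of the sets obtained from $[t]$ by deleting finitely many sets $[t^\frown \alpha]$, so is not a $G_\delta$ point. Both kinds of point are dense. Define
\[ W(a,2n)=[a \res n] \ \text{ if } n \le |a|, \qquad
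W(a,2n+1)=\{a \res n\} \cup [a \res (n+1)] \ \text{ if } n<|a|, \]
and let $W(a,s)=\{a\}$ in the remaining cases. These sets contain $a$ and decrease. If $U=[x \res n]$, where $x$ is infinite, then $W(a,2n)=U$ for all $a \in U$. If $U$ is a basic neighborhood of a finite $t$, then $t \in W(a,2|t|+1) \subseteq U$ for all $a \in U$. So $X$ has decreasing (A).
\end{proof}

\subsection*{Stability under Countable Closed Unions}

\begin{theorem}\label{sum}
A monotonically normal space which is the union of countably many closed Borges normal subspaces is Borges normal.
\end{theorem}

\begin{proof}
Let $X=\bigcup_{j \in \omega} X_j$, where each $X_j$ is closed and Borges normal. By Theorem~\ref{main}, each $X_j$ has an almost semi-stratification, given by $F^j_n$, $g_j$ and $k_j$, and it is enough to build one for $X$.

Put $F_n=\bigcup_{j \le n} F^j_n$. These sets are increasing, closed and of finite height. For $y \notin F_n$ let $g(y,n)=\bigcap_{j \le n} O_j(y,n)$, where
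\[ O_j(y,n)=\begin{cases}
g_j(y,n) \cup (X \setminus X_j) & \text{if } y \in X_j,\\
X \setminus X_j & \text{if } y \notin X_j.
\end{cases} \]
Each $O_j(y,n)$ is an open neighborhood of $y$ in $X$.

Let $x$ lie in an open set $U$, and fix $j$ with $x \in X_j$. Suppose that $n \ge j$, that $n \ge k_j(x,U \cap X_j)$, and that $x \in g(y,n)$ for some $y \notin F_n$. Since $x \in O_j(y,n) \cap X_j$, we must have $y \in X_j$ and $x \in g_j(y,n)$. Hence $y \in U$, which verifies $(\ast)$.
\end{proof}

\subsection*{Scattered Spaces}

Although the sets $F_n$ have finite height, there is no restriction on the height of a scattered Borges normal space. We use Telg\'arsky's theorem \cite{Tel} that every open cover of a scattered paracompact Hausdorff space is refined by a partition into clopen sets.

\begin{lemma}\label{scat}
Let $X$ be scattered, Hausdorff and hereditarily paracompact. Then there are a function $d:X \to \omega$ and open neighborhoods $P(y)$ of the points $y$ of $X$ such that:

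(a) for each $n$, every accumulation point $x$ of $\{y : d(y) \le n\}$ has $d(x)<n$, and

(b) each point of $X$ lies in $P(y)$ for only finitely many $y$.

\noindent In particular $X$ is almost semi-stratifiable.
\end{lemma}

\begin{proof}
We argue by induction on the Cantor--Bendixson height of $X$, the empty space being trivial. Each $z \in X$ has an open neighborhood $N(z)$ in which all other points have smaller Cantor--Bendixson rank than $z$. Refine this cover by a partition into clopen sets. Properties (a) and (b) pass to topological sums, so it suffices to treat a single member $Q \subseteq N(z)$ of the partition.

The open subspace $R=Q \setminus \{z\}$ has smaller height than $X$, so it carries $d_R$ and $P_R$ satisfying (a) and (b). If $z \notin Q$ we are done. Otherwise let $d(z)=0$ and $P(z)=Q$, and for $y \in R$ let $d(y)=d_R(y)+1$ and $P(y)=P_R(y)$. Then (b) is clear. For (a), the set $\{y \in Q: d(y) \le 0\}=\{z\}$ has no accumulation points. If $n \ge 1$, then an accumulation point of $\{y \in Q: d(y) \le n\}$ is either $z$, or is an accumulation point in $R$ of $\{y \in R: d_R(y) \le n-1\}$. In both cases its $d$-value is less than $n$. This completes the induction.

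Finally put $F_n=\{y : d(y) \le n\}$, and $g(y,n)=P(y)$ for $y \notin F_n$. By (a), each $F_n$ is closed and has finite height. Given $x$, use (b) to choose $k$ with $d(y) \le k$ whenever $x \in P(y)$. For $n \ge k$ there is no $y \notin F_n$ with $x \in g(y,n)$, so $(\ast)$ holds.
\end{proof}

\begin{theorem}\label{scattered}
A scattered space is Borges normal if and only if it is monotonically normal and hereditarily paracompact.
\end{theorem}

\begin{proof}
Spaces with decreasing (G) are monotonically normal and hereditarily paracompact \cite{CRRR}. The converse follows from Lemma~\ref{scat} and Theorem~\ref{main}.
\end{proof}

Stares \cite{St2} proved that spaces with decreasing (G) have the Dugundji extension property. By Theorem~\ref{scattered}, this applies to every scattered, monotonically normal, hereditarily paracompact space.

\subsection*{An Adjunction Counter-Example}

Stratifiability is preserved both by closed maps and by the formation of adjunction spaces \cite{Bor1}. The decomposition above shows that Theorem~\ref{closed} has no such companion.

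\begin{exam}
There are a Borges normal space $X$, a closed discrete subset $C$ of $X$ and a map $f:C \to [0,1]$ such that $X \cup_f [0,1]$ is not Borges normal.
\end{exam}

\begin{proof}
For $t \in [0,1]$ let $A_t$ be the one point compactification of an uncountable discrete space, with non-isolated point $\infty_t$. Let $X$ be the topological sum of the $A_t$. For $a \in A_t$ put $W(a,0)=\{a,\infty_t\}$, and $W(a,n)=\{a\}$ for $n \ge 1$. This is a decreasing point network, so $X$ is Borges normal. Let $C=\{\infty_t : t \in [0,1]\}$, let $f(\infty_t)=t$, and let $Z=X \cup_f [0,1]$.

A $G_\delta$ subset of $Z$ containing $t \in [0,1]$ contains all but countably many of the isolated points of $A_t$. So no point of $[0,1]$ is a $G_\delta$ in $Z$. If $Z$ were Borges normal, then by Theorem~\ref{decomp} the interval would be a countable union of closed sets of finite height. This is impossible, as every scattered subset of $[0,1]$ is countable.
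\end{proof}

\end{document}
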